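\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\len}{\operatorname{length}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\sc Definition}
\theoremstyle{remark}
\newtheorem{prob}[theo]{\sc Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Mechanical realization of reversible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an aperiodic measure preserving flow is isomorphic to the motion of a particle on a surface under a potential force, on a whole energy level with its microcanonical measure, if and only if it is reversed by an involution. This settles a question of von Neumann (1932) for systems of the form kinetic plus potential energy. The surface is noncompact, the potential is smooth and bounded, and the flow on the level is complete. Ergodic flows receive uniquely ergodic models. The same flows are also realized as geodesic flows of surfaces of finite area on which almost every geodesic is complete.
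\end{abstract}

\maketitle

\section{Abstract flows and mechanical flows}

Measure preserving flows were introduced as an abstraction of the motion of a mechanical system on an energy level. In \cite{vN} von Neumann asked how much generality is gained by this abstraction. He surmised that every flow is isomorphic to a continuous one, and possibly to a differentiable or even to a mechanical one. Continuous models were found by Ambrose and Kakutani \cite{AmK}, and uniquely ergodic continuous models by Denker and Eberlein \cite{DE}. Arnoux, Ornstein and Weiss \cite{AOW} found smooth models on open surfaces. Compactness has to be given up here, since smooth flows on compact manifolds have finite entropy \cite{Ku}.

We take up the last part of the question, with the word \emph{mechanical} in its narrow sense. Given a Riemannian manifold $(\Sigma,G)$ and a function $V$ on it, consider Newton's equation
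\begin{equation}\label{newton}
\nabla_{\dot q}\dot q=-\operatorname{grad}V(q).
\end{equation}
A \emph{mechanical flow} is the restriction of (\ref{newton}) to a regular level of the energy $\frac12|\dot q|_G^2+V(q)$ whose microcanonical measure is finite. We normalize this measure. The class is much more rigid than that of all Hamiltonian flows. A change of $G$ or $V$ near a point acts on all velocities at that point at once, so there are no perturbations localized in phase space.

There is one evident restriction. Reversal of velocities is a measure preserving map $J$ with
\begin{equation}\label{rev}
J^2={\rm Id},\qquad JT^t=T^{-t}J .
\end{equation}
A flow $T$ which admits such a $J$ is called \emph{reversible}. We show that for aperiodic flows, those whose periodic points have measure zero, there is no other restriction.

\begin{theo}\label{main}
Let $T$ be an aperiodic measure preserving flow on a standard probability space $(X,\mu)$, and let $J$ be a measure preserving map satisfying (\ref{rev}). There exist a connected surface $\Sigma$ without boundary, a $C^\infty$ metric $G$ of finite area and a bounded $C^\infty$ potential $V<0$ such that
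\begin{enumerate}
\item every solution of (\ref{newton}) with energy $0$ is defined for all times;
\item the flow on this level, with the microcanonical measure, is isomorphic to $T$ by a map which takes $J$ to the reversal of velocities;
\item if $T$ is ergodic, the level carries no other invariant Borel probability measure.
\end{enumerate}
\end{theo}

\begin{theo}\label{geod}
Every aperiodic reversible flow is isomorphic to the geodesic flow, with Liouville measure, of a connected $C^\infty$ Riemannian surface of finite area on which almost every geodesic is defined for all times.
\end{theo}

\begin{coro}
An aperiodic flow is isomorphic to a mechanical flow if and only if it is reversible, and then two degrees of freedom suffice. Every aperiodic flow is isomorphic to the restriction of a mechanical flow to an invariant set of measure $1/2$.
\end{coro}

For the last assertion apply Theorem \ref{main} to the disjoint union of the flow and its inverse. Reversible flows include all ergodic flows with pure point spectrum and all Gaussian flows. They also include the translations of the Poisson process on the line, which have infinite entropy. Thus, for instance, every countable noncyclic subgroup of $\RR$ is the group of eigenvalues of a uniquely ergodic mechanical flow with pure point spectrum.

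The classical ergodic examples in mechanics, such as geodesic flows in negative curvature or the potentials of \cite{DL}, are hyperbolic. Flat surfaces with cone points give ergodic geodesic flows of zero entropy which are defined almost everywhere \cite{KMS}. Katok \cite{Ka} obtained ergodic Hamiltonian and Finsler flows as limits of periodic ones. None of these constructions realizes a flow given in advance. Tao \cite{Ta} embeds a large class of smooth flows into equations (\ref{newton}), but as invariant submanifolds of measure zero.

We do not claim that the metrics in our theorems are complete, and Theorem \ref{main} concerns one energy level only. Assertion (3) excludes periodic orbits, so it cannot hold for the geodesic flow of a complete surface of finite area \cite{Ba}.

\section{An overview of the construction}

\subsection{General scheme}
We construct a metric $g$ and a function $\rho\geq1$ on $\Sigma$, and put
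$$G=\rho g,\qquad V=-\frac1{2\rho}.$$
The Hamiltonian is $(|p|_g^2-1)/2\rho$. Its zero level is identified with the unit tangent bundle $S\Sigma$ of $g$. The flow $\Phi^t$ on it follows the geodesics of $g$ with time $dt=\rho\,ds$. The microcanonical measure is $\lambda=\rho\,d{\rm area}_g\,d\theta$, and its total mass is $2\pi\,{\rm area}_G(\Sigma)$. From now on lengths and geodesics refer to $g$, while times refer to $\Phi$. Reversal of velocities is also denoted by $J$.

The surface is an increasing union of compact pieces, and every geodesic escapes from each of them. Most orbit segments crossing the $n$th piece represent the columns of a Rokhlin tower of $T$. At the next step we catch the outgoing rays and send them back, so that they form the columns of a taller tower. Thus we perform cutting and stacking geometrically, as in \cite{AOW}, and obtain the isomorphism from approximations with summable errors, as in the method of Anosov and Katok \cite{AK}.

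The main point is to treat differently rays which leave through the same place in different directions. We sort them by tiny lunes of a round sphere, which exchange position and direction. This is the focusing property of Maxwell's fish-eye. A related use of small optical devices appears in Plakhov's work on scattering by rough bodies \cite{Pl}. The rays which we fail to control are collected on a short part of the boundary. There we can slow them down at a small cost in measure, and this gives completeness and unique ergodicity.

\subsection{Blocks and chords}
A \emph{block} is a compact surface $K$ with boundary, with $g$ and $\rho\geq1$ defined on an open surface containing it, such that no geodesic stays in $K$ for all positive times. The boundary is smooth unless stated otherwise. A block \emph{extends} $K$ if it contains $K$ in its interior and has the same $g$ and $\rho$ on $K$.

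A \emph{chord} is a maximal oriented geodesic segment $\gamma$ in $K$. We parametrize it by time from its initial point and denote its duration by $\tau(\gamma)$. By compactness the durations have a finite supremum $\tau_{\max}$. For the same reason, if a compact set contains no geodesic ray, then neither do its small neighborhoods. In small neighborhoods of $K$ all durations are at most $\tau_{\max}+1$.

A chord is \emph{regular} if it meets $\partial K$ only at its ends, and does so transversally at smooth points. Almost every vector of $SK$ lies on a regular chord, since the other chords pass through a one-dimensional set of vectors. The regular chords form a surface $\C(K)$ on which $J$ acts freely. Let $x$ be arclength on $\partial K$ and let $p$ be the tangential component of the unit velocity. The \emph{flux} $|\cdot|$ is the measure $dx\,dp$ on $\C(K)$. It can be computed at either end, or on any other transversal. We have $|\C(K)|=2\len(\partial K)$, and $\lambda$ is the product of the flux and $dt$ (Santal\'o's formula).

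\subsection{Symmetric towers}
We may assume that $T$ and $J$ are Borel, that (\ref{rev}) holds everywhere and that there are no periodic points.

A \emph{symmetric tower} of height $h$ is a Borel set $A$ such that $(a,t)\mapsto T^ta$ is injective on $A\times[-1,h+1]$ and $JT^h$ is an involution of $A$ without fixed points. In these coordinates $\mu=\nu\times dt$, with $\nu$ nonatomic. The \emph{columns} are the segments $T^{[0,h]}a$. Their union, the \emph{body}, is invariant under $J$. We write $A_+$ for a Borel fundamental domain of $JT^h$ in $A$.

\begin{lemm}\label{tower}
Let $\eta>0$ and let finitely many bounded Borel functions on $X$ be given. For all large $h$ there is a symmetric tower of height $h$ whose body has measure greater than $1-\eta$. If $T$ is ergodic, we can require that the average of each given function along each column be within $\eta$ of its integral.
\end{lemm}

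\begin{proof}
An aperiodic flow is a special flow with roof bounded below by any prescribed constant $H$ \cite{AmK,Li}. Let $S$ be the base. The set $S\cup JS$ has transverse measure at most $2/H$ and cuts the orbits into segments, which $J$ permutes. A segment preserved by $J$ contains a fixed point of $J$. An orbit contains at most one such point, so by recurrence these orbits form a null set.

Choose in a Borel way one segment from each pair. Fill it from the left with intervals of length $h+3$, and fill its partner with their images under $J$. The central subintervals of length $h$ are the columns of a symmetric tower. Its body has measure at least $\frac h{h+3}\bigl(1-\frac{2(h+3)}H\bigr)$, which is close to $1$ when $h$ is large and $H\gg h$.

Suppose that $T$ is ergodic. Let $D_h(x)$ be the largest deviation of the averages along $T^{[0,h]}x$ from the integrals. Then $\|D_h\|_1\to0$. Moreover $|D_h(T^sx)-D_h(x)|\leq C\theta$ for $0\leq s\leq\theta h$. Integrating over $T^{[0,\theta h]}A$ gives
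$$h\int_AD_h\,d\nu\leq\theta^{-1}\|D_h\|_1+C\theta .$$
Hence the columns with $D_h(a)\geq\eta$ have total measure tending to zero. Remove them together with their images under $J$.
\end{proof}

\subsection{Models}
\begin{defi}\label{model}
An \emph{$\varepsilon$-model} consists of a connected block $K$, a symmetric tower $A$ of height $h\geq1/\varepsilon$ with body $X_0$, a constant $c>0$ and an injective Borel map $\sigma:X_0\to SK$ such that
\begin{enumerate}
\item $\sigma J=J\sigma$, and $\sigma(T^ta)=\Phi^t\sigma(a)$ for $a\in A$ and $0\leq t\leq h$;
\item the chords $\gamma_a$ through $\sigma(a)$, $a\in A$, are regular and pairwise distinct, and $\tau(\gamma_a)<h+1$;
\item $\sigma$ takes $c\mu|_{X_0}$ to $\lambda|_{\sigma(X_0)}$;
\item $\mu(X_0)>1-\varepsilon$ and $\lambda(SK\setminus\sigma(X_0))<c\varepsilon^2$.
\end{enumerate}
\end{defi}

Given (1) and (2), condition (3) says that $a\mapsto\gamma_a$ takes $c\nu$ to the flux on its image. For a function $\varphi$ on $SK$ we put $\varphi\circ\sigma=0$ outside $X_0$.

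Models with $\rho\equiv1$ exist for every $\varepsilon$. Take a tower from Lemma \ref{tower}, and a cap slightly smaller than a hemisphere on the sphere of radius $(h+\frac12)/\pi$. The chords longer than $h$ carry nearly all the measure. Identify $A_+$ with a fundamental domain of $J$ in this set of chords, by a map which multiplies measure by a constant. Then define $\sigma$ by (1), starting at the initial points of these chords.

\section{Properties of the successive models}

The theorems follow from the next proposition, which is proved in Section \ref{step}. Distances in $SK$ are taken in the Sasaki metric of $g$.

\begin{prop}\label{induction}
Let $(K,\sigma,c)$ be an $\varepsilon$-model with $\varepsilon\leq1/100$, and let $\varepsilon',\delta>0$. Let $\F$ be a finite set of continuous functions $\varphi$, supported in the interior of $SK$, with $|\varphi|\leq1$ and $\int\varphi\,d\lambda=0$. There is an $\varepsilon'$-model $(K',\sigma',c')$ such that
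\begin{enumerate}
\item $K'$ extends $K$, and $|c'/c-1|\leq5\varepsilon$;
\item for $x$ outside a set of measure $7\varepsilon$, the points $\sigma(x)$ and $\sigma'(x)$ are defined, lie in $SK$ and are $\delta$-close;
\item every orbit starting in $SK$ stays in $SK'$ for $|t|\leq1$;
\item if $T$ is ergodic, there is a compact surface $L$ with $K\subset L\subset K'$ such that $|\int_\gamma\varphi\,dt|\leq2\varepsilon\,\tau(\gamma)$ for every $\varphi\in\F$ and every chord $\gamma$ of $L$.
\end{enumerate}
If $\rho\equiv1$ on $K$, then (1) and (2) can be achieved with $\rho\equiv1$ on $K'$.
\end{prop}

\subsection{Choice of the parameters and convergence}
Put $\varepsilon_n=2^{-n}/100$ and fix an injective Borel function $u:X\to[0,1]$. Start from any $\varepsilon_1$-model, and suppose that $(K_n,\sigma_n,c_n)$ has been constructed. Since $\sigma_n$ is injective, there is a continuous function $u_n$ with values in $[0,1]$, supported in the interior of $SK_n$, such that
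$$\|u_n\circ\sigma_n-u\|_1\leq2\varepsilon_n .$$
Choose $\delta_n$ so that $u_1,\dots,u_n$ vary by less than $\varepsilon_n$ over distance $\delta_n$. For $n>1$ we also require
$$\delta_n\leq\tfrac12\delta_{n-1},\qquad \delta_n\leq\tfrac14\operatorname{dist}(K_{n-1},\partial K_n).$$
Fix a uniformly dense sequence among the functions allowed in $\F$ for $K_n$. Let $\F_n$ consist of the first $n$ terms of the sequences fixed for $K_1,\dots,K_n$. Proposition \ref{induction}, applied with $\varepsilon_{n+1}$, $\delta_n$ and $\F_n$, gives the next model.

The union $\Sigma=\bigcup K_n$ is a connected surface without boundary, with smooth $g$ and $\rho$. The constants $c_n$ converge to some $c\in(0,\infty)$, and $\lambda(S\Sigma)=c$.

By the Borel--Cantelli lemma almost every $x$ satisfies (2) at all steps from some $n$ on. Then $\sigma_{n+1}(x)\in SK_n$, and the later displacements add up to at most $2\delta_{n+1}$. The sequence therefore stays in $SK_{n+1}$ and converges to a point $\sigma(x)\in S\Sigma$.

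\subsection{Completeness}
By (3) an orbit starting in $SK_n$ stays in $SK_{n+k}$ for $|t|\leq k$. Hence $\Phi$ is complete.

\subsection{The isomorphism}\label{iso}
For a continuous compactly supported $\varphi$ and large $n$ we have
$$\int\varphi\circ\sigma_n\,d\mu=c_n^{-1}\int\varphi\,d\lambda+O(\varepsilon_n^2).$$
So $\sigma_*\mu=\lambda/c$.

Fix $t$. Outside a set of measure $(1+|t|)\varepsilon_n$ the points $x$ and $T^tx$ lie in one column of the $n$th tower, and then $\sigma_n(T^tx)=\Phi^t\sigma_n(x)$. Passing to the limit, $\sigma T^t=\Phi^t\sigma$ almost everywhere. In the same way $\sigma J=J\sigma$.

Finally, (2) and the choice of $\delta_k$ give
$$\|u_n\circ\sigma-u\|_1\leq2\varepsilon_n+8\sum_{k\geq n}\varepsilon_k\longrightarrow0 .$$
Thus $u$ agrees almost everywhere with a Borel function of $\sigma$. So $\sigma$ is injective on a set of full measure, and it is an isomorphism.

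\subsection{Unique ergodicity}
Let $T$ be ergodic and $\varphi\in\F_n$. Any orbit meets the support of $\varphi$ inside disjoint chords of $L$, whose durations are bounded. By (4),
$$\limsup_{t\to\infty}\Bigl|\frac1t\int_0^t\varphi(\Phi^sz)\,ds\Bigr|\leq2\varepsilon_n\qquad\text{for every }z\in S\Sigma .$$
The sets $\F_n$ increase, so these averages tend to zero. By density, any invariant probability measure annihilates all continuous compactly supported functions with $\int\varphi\,d\lambda=0$. It is therefore proportional to $\lambda$. This proves Theorem \ref{main}.

\subsection{Geodesic flows}
For Theorem \ref{geod} keep $\rho\equiv1$ and use only (1) and (2). Let $Z_t$ be the set of vectors at which $\Phi^t$ is not defined. Definition \ref{model} gives $\lambda(Z_t\cap SK_n)\leq c_n(\varepsilon_n^2+|t|\varepsilon_n)$, so $\lambda(Z_t)=0$. The map $\Phi^t$ is continuous on the open complement of $Z_t$, and \S\ref{iso} applies without change. \qed

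\section{Linking chords in a prescribed order}\label{link}

\subsection{Statement}
Let $K$ be a block, possibly disconnected. A \emph{list} is a finite sequence $(Q_1,\dots,Q_m)$ of relatively compact open subsets of $\C(K)$, called \emph{cells}. Its \emph{reverse} is $(JQ_m,\dots,JQ_1)$. Suppose that finitely many lists are given, and add their reverses to the collection. We assume that all cells have the same flux, and that cells in different positions or in different lists of the collection are disjoint. In particular a list shares no chord with its reverse.

\begin{prop}\label{switch}
Suppose that the chords outside the cells have flux less than $\kappa$. For every $\zeta>0$ there are a block $L$ with piecewise smooth boundary which extends $K$, and a finite union $E\subset\partial L$ of closed arcs, with the following properties.
\begin{enumerate}
\item $\lambda(SL\setminus SK)<\zeta$ and $\len(E)<2\kappa$.
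\item A chord of $L$ either spends time at most $\tau_{\max}(K)+1$ in $K$, or meets $K$ exactly in chords from consecutive cells of one list.
\item Suppose that an orbit starting in $SK$ leaves $L$ without meeting $E$. Then it starts on a chord of some cell and runs through one chord of each subsequent cell of that list. It makes no other visit to $K$, and it spends time less than $\zeta$ in $L\setminus K$.
\end{enumerate}
If $\rho\equiv1$ on $K$, then $\rho\equiv1$ on $L$.
\end{prop}

\subsection{Convex edges and rectangles}
Take a curve parallel to $\partial K$, slightly outside $K$. Inscribe in it a fine polygon whose edges are arcs of geodesic curvature $1$, bulging outwards. The polygon is $C^1$ close to $\partial K$ and bounds a block $K^+$ extending $K$. Modify $\rho$ outside $K$, without increasing it, so that $\rho=1$ near $\partial K^+$. We put $\rho=1$ on everything attached below.

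The closures of the cells are compact in $\C(K)$. So if $K^+$ is close enough to $K$, each chord of a cell extends to a chord of $K^+$ which has no other point in $K$ and whose additional duration is as small as we please. For a cell $Q$, let $e(Q)$ be the set of final vectors $(x,p)$ of these extensions, omitting the vertices. The sets $e(Q)$ are open and disjoint, lie in $\{|p|<1\}$, and have area $|Q|$. Since $\len(\partial K^+)$ is close to $\len(\partial K)$, they fill $\partial K^+\times(-1,1)$ up to area less than $\kappa$.

Choose small $a_0,b>0$ with $1/b$ an integer. Inside each edge take a closed arc whose length is a multiple of $a_0$ and which omits length at most $2a_0$. Divide the product of these arcs with $[-1-b,1+b]$ into closed rectangles of size $a_0\times b$. To each cell $Q$ assign rectangles contained in $e(Q)$, the same number for all cells. The rectangles not assigned to any cell are called \emph{waste}. For small $a_0$ and $b$ we can arrange that their total area is less than $\kappa$.

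For consecutive cells $Q_i,Q_{i+1}$ of a list, match the rectangles of $Q_i$ bijectively with those of $JQ_{i+1}$. Use the same matching for the reverse list. The rectangles of the last cell of a list remain unmatched and are called \emph{terminal}.

We now choose, in this order, a small $\beta\in(0,\frac14)$, a large $\Lambda$, a small $a$ with $a_0/a$ an integer, and a small $w$. Put $r=a\Lambda^2$. Subdivide all rectangles into rectangles of size $a\times b$. These inherit the assignment to cells and the matching.

\subsection{The three kinds of pieces}

\subsubsection{Lunes}
A \emph{lune} is a quarter of the round sphere of radius $r$. Its \emph{near} and \emph{far} sides are the great semicircles
$$r(\sin s,0,-\cos s),\qquad r(\sin s',\cos s',0),\qquad |s|,|s'|\leq\pi/2 .$$
The angular distance $D$ between two such points satisfies $\cos D=\sin s\sin s'$. So the unit velocity of the segment from the first point to the second has tangential components
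$$\frac{\cos s\sin s'}{\sin D}\ \text{ on the near side},\qquad-\frac{\sin s\cos s'}{\sin D}\ \text{ on the far side}.$$
Write these components as $p/\Lambda$ and $p'/\Lambda$, and put $s=u/\Lambda$, $s'=u'/\Lambda$. For $|u|,|u'|\leq3$ we get
\begin{equation}\label{lune}
p=u'+O(\Lambda^{-2}),\qquad p'=-u+O(\Lambda^{-2}),
\end{equation}
with errors independent of $a$. By the intermediate value theorem these segments include every geodesic entering with $|u|,|p|\leq2$. Their reverses include every geodesic entering with $|u'|,|p'|\leq2$.

On the near side we call the arc $|u|\leq\frac12$ the \emph{slit}, and the two arcs $\frac12\leq|u|\leq\frac12+\beta$ the \emph{margins}. On the far side we divide the arc $|u'|\leq1+b$ into \emph{windows} of size $b$ in the coordinate $u'$.

\subsubsection{Collars}
Near a chosen arc of $\partial K^+$ the metric is $dy^2+f_0(x,y)^2dx^2$, where $y$ is the outward distance, $f_0(x,0)=1$ and $\partial_yf_0>0$. Attach along the arc the rectangle $0\leq y\leq w$ with the metric $dy^2+f^2dx^2$, where
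$$f=(1-\chi(y))f_0+\chi(y)\,\Lambda\cos\frac{w-y}r .$$
Here $\chi$ is nondecreasing, equal to $0$ near $0$ and to $1$ near $w$. For small $w$ we have $f\geq1$, $\partial_yf\geq0$ and $\partial_xf=O(w)$. Near the top the metric is that of the sphere of radius $r$, and the top is a geodesic with length element $\Lambda\,dx$.

Along a unit speed geodesic put $p=f^2\dot x$. This agrees with the earlier meanings of $p$ at the bottom and at the top. The equations of motion are
$$\ddot y=p^2f^{-3}\partial_yf\geq0,\qquad\dot p=p\,\dot x\,\frac{\partial_xf}f,\qquad\dot y^2=1-\frac{p^2}{f^2}.$$
Thus $x$ is monotone, and $p$ changes by a factor $1+O(w)$. Every geodesic leaves the collar. One which comes from $K^+$ leaves through a lateral side, or through the top with $|p|\leq1+O(w)$. If $|p|\leq p_0<1$, the passage takes time $O(w)$ and changes $(x,p)$ by $O(w)$, in either direction.

\subsubsection{Sinks}
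A \emph{sink of threshold $q$} is a rectangle $0\leq y\leq w$ attached along an arc of a side of a lune. Its metric is $dy^2+f(y)^2d\ell^2$, where $\ell$ is arclength on that side. The function $f$ equals $\cos(y/r)$ near $0$ and decreases to $f(w)=q/\Lambda$.

The momentum conjugate to $\ell$ is conserved. So every geodesic leaves the sink, and one which enters with tangential component of size less than $q/\Lambda$ does not return to the lune. If the arc has size $\Delta$ in the coordinate $u$ or $u'$, the outer end of the sink has length $qa\Delta$.

\subsection{Assembly}
Divide the tops of the collars into intervals of size $a$ in the coordinate $x$. Glue to each interval its own lune, along the slit. The windows of all the lunes now correspond bijectively to the rectangles of size $a\times b$, and we use the same names for both.

Glue matched windows to each other by isometries. Attach a sink of threshold $1$ to every waste window, and a sink of threshold $3$ to every margin. Terminal windows stay free.

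Before these gluings, cut out tiny round notches of one common radius around the endpoints of all slits, margins and windows, and around the corresponding points of the collars. The result $L$ is then a compact surface with piecewise smooth boundary. Its metric is smooth, because near each of these glued arcs it is spherical on both sides. We extend the metric to a slightly larger open surface.

Let $E$ consist of the uncovered part of $\partial K^+$, the notches, the lateral sides of collars and sinks, and the outer ends of the sinks.

\subsection{Checking the conditions of Proposition \ref{switch}}

\subsubsection{Sizes}
The sink at a waste window has outer end of length at most $ab$, the area of its rectangle. These ends have total length less than $\kappa$. The sinks at the margins contribute at most $6\beta\len(\partial K^+)$. The remaining parts of $E$ are as short as we please. So $\len(E)<2\kappa$.

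There are at most $\len(\partial K^+)/a$ lunes, each of area $\pi a^2\Lambda^4$. Their total area tends to zero with $a$. The area of the collars and sinks tends to zero with $w$. This proves (1).

\subsubsection{Itineraries}
The rectangles of a cell $Q$ form a compact subset of $e(Q)$, which was fixed before $\Lambda$ and $w$. Hence (\ref{lune}) and the properties of collars give the following.

\smallskip
\noindent$(*)$ {\sl Suppose that a geodesic crosses a lune between the slit and a window of $Q$. Continued through the slit, it either leaves $L$ through $E$, or crosses the collar and runs along a chord of $K^+$. This chord, oriented towards the lune, is the extension of a chord of $Q$.}
\smallskip

Follow a geodesic from a point of $K^+$, as long as it does not leave $L$ through $E$. It leaves $K^+$, crosses a collar and enters a slit with $|p|\leq1+O(w)$. By (\ref{lune}) it reaches a window with $|p'|\leq\frac12+O(\Lambda^{-2})$. If this window is waste, the geodesic passes into the sink and leaves through $E$.

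Otherwise the window belongs to a cell $Q_i$, and by $(*)$ the geodesic has just run along a chord of $Q_i$. If the window is terminal, the geodesic leaves $L$. If it is matched, the geodesic enters a lune through a window of $JQ_{i+1}$. By (\ref{lune}) it reaches the near side with $|u|<\frac12+\beta$ and $|p|<3$. At a margin it passes into the sink and leaves through $E$. At the slit, $(*)$ shows that it continues along a chord of $Q_{i+1}$.

This proves (2) and the description of the orbit in (3). Such an orbit makes a bounded number of passages through $K^+\setminus K$, collars and lunes, and each passage is as short as we please. So the time outside $K$ is less than $\zeta$.

\subsubsection{No geodesic is trapped}
If $L$ contained a geodesic ray, by compactness it would contain a geodesic infinite in both directions. The lists are finite, so this geodesic misses $K^+$. No single piece traps it, so it crosses a lune between two glued arcs. There $|u|\leq\frac12+\beta$ and $|u'|\leq1+b$. By (\ref{lune}), $|p|<3$ and $|p'|<1$. So neither arc carries a sink, since the geodesic would escape through it. The arcs are therefore a slit and a matched window. Now $(*)$ shows that the geodesic meets $K^+$, a contradiction. Thus $L$ is a block. \qed

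\section{Construction of the next model}\label{step}

We prove Proposition \ref{induction}. Let $A$, $\nu$, $h$ and $X_0$ be the tower data of the given model. We choose parameters in the order
$$\eta,\quad h',\quad\kappa,\quad\theta,\quad d,\quad v,\quad\zeta,\quad w' .$$
The height $h'$ is large and the others are small, each in terms of the data of the proposition and of all previous choices. We write $o(1)$ for a quantity which can be made arbitrarily small in this way. Put $R=(h'+1)/\varepsilon$. In particular $R\kappa$ and $h'\theta$ are $o(1)$.

\subsection{Itineraries in the new tower}
Apply Lemma \ref{tower} to the functions $\varphi\circ\sigma$, $\varphi\in\F$, with $\eta<\varepsilon'$. We get a tower $(A',\nu')$ of height $h'\geq1/\varepsilon'$. We also require $\varepsilon h'\geq2\tau_{\max}(K)$.

For $a\in A'$ let $t_1<\dots<t_m$ be the times in $[3,h'-h-3]$ at which $T^ta\in A$; the case $m=0$ is allowed. Let $\gamma_i(a)$ be the chord through $\sigma(T^{t_i}a)$. Define $s_i(a)$ by
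\begin{equation}\label{pass}
\sigma(T^ta)=\gamma_i(a)\bigl(t-s_i(a)\bigr),\qquad t_i\leq t\leq t_i+h ,
\end{equation}
where chords are viewed as curves in $SK$. The interval $[s_i,s_i+\tau(\gamma_i)]$ lies in $(t_i-1,t_i+h+1)$. So these intervals are disjoint and contained in $[2,h'-2]$.

Let $Y\subset X_0$ be the union of the old columns which appear in (\ref{pass}). It contains $X_0\cap T^{[h+3,h'-h-3]}A'$, hence
\begin{equation}\label{Y}
\mu(X_0\setminus Y)\leq\eta+\frac{2h+6}{h'}=o(1).
\end{equation}
Each old column appears at most once. Computing the measure of a union of such columns in both towers, we get for every Borel set $B\subset\C(K)$
\begin{equation}\label{supply}
c\int_{A'}\#\{i:\gamma_i(a)\in B\}\,d\nu'(a)\leq|B| .
\end{equation}

\subsection{The lists}

\subsubsection{Main lists}
Choose finitely many disjoint relatively compact open subsets of $\C(K)$, called \emph{patches}, which $J$ permutes freely and which omit flux less than $\kappa/4$. Take them so small that any two chords of a patch stay $\theta$-close and have durations in a ratio at most $1+\theta$.

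Set aside those $a\in A'_+$ for which some $\gamma_i(a)$ lies in no patch. By (\ref{supply}) their columns have measure at most $h'\kappa/c=o(1)$. Partition the rest of $A'_+$ into finitely many Borel sets $A_j$, $j\geq1$, so that on each $A_j$ the number $m=m_j$ and the patches of the chords $\gamma_i$ are constant, and each $s_i$ varies by less than $\theta$. Fix $a_j\in A_j$.

In each patch $P$ choose $\lfloor|P|/v\rfloor$ disjoint open cells of flux $v$, compatibly with $J$. For each $j$ form
$$n_j=\lfloor c\,\nu'(A_j)/v\rfloor$$
lists \emph{of type $j$}, taking the $i$th cell from the patch of $\gamma_i(a_j)$. By (\ref{supply}) and the symmetry of the tower, this can be done using each pair $\{Q,JQ\}$ at most once.

\subsubsection{Extra lists}
The cells used so far, together with their reverses, carry $\lambda$-measure at least
$$\frac{2hv}{1+\theta}\sum_jm_jn_j=c\mu(Y)-o(1)\geq\lambda(SK)-c\varepsilon^2-o(1).$$
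Here we used (\ref{Y}) and Definition \ref{model}. Choose one cell from each unused pair. These cells satisfy $v\sum_Q\sup_Q\tau\leq c\varepsilon^2$.

Distribute them into lists \emph{of type $0$}, so that in each list $\sum\sup_Q\tau$ is at most $\varepsilon h'$, and in each list but the last it is at least $\varepsilon h'/2$. The number $n_0$ of these lists is at most $2c\varepsilon/(vh')+1$. Thus
\begin{equation}\label{count}
2vh'\sum_{j\geq1}n_j=c-o(1),\qquad2vh'n_0\leq4c\varepsilon+o(1).
\end{equation}
Put $N=\sum_{j\geq0}n_j$.

\subsubsection{Filling the gaps}
We adjust the times with chords of auxiliary flat discs of diameter $d$, on which $\rho=1$. Choose patches and cells of flux $v$ for such a disc as we did for $K$. The \emph{nominal duration} of any cell is the infimum of $\tau$ on its patch.

Go through each list from left to right. In a list of type $j\geq1$, insert disc cells before the $i$th cell of $K$ until the accumulated nominal duration is at least $s_i(a_j)$. In a list of type $0$, insert them before the first cell until it is at least $2$. At the end of every list insert them until it is at least $h'$.

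The intervals $[s_i,s_i+\tau(\gamma_i)]$ are disjoint. So by induction the nominal starting time of the $i$th cell of $K$ in a list of type $j\geq1$ lies in $[s_i(a_j),s_i(a_j)+d]$. True durations exceed nominal ones by a factor at most $1+\theta$. Hence, for any choice of one chord in each cell,
\begin{itemize}
\item[(a)] the total duration of a list lies in $[h',h'+o(1)]$;
\item[(b)] every list begins and ends with disc chords of total duration at least $1$;
\item[(c)] in a list of type $j\geq1$, the $i$th chord of $K$ is preceded by total duration $s_i(a)+o(1)$, uniformly for $a\in A_j$.
\end{itemize}

We use each pair $\{Q,JQ\}$ of disc cells at most once, and take a new disc only when the previous one is exhausted. Let $\widetilde K$ be the disjoint union of $K$ and these discs. We may assume that the nominal durations of the cells of a disc account for at least half of its measure $\lambda$. Then (\ref{count}) bounds the number of discs in terms of $c$ and $d$ only. The last disc has flux $2\pi d<\kappa/4$. So if the patches of a disc omit sufficiently little and $v$ is small, the chords of $\widetilde K$ outside the lists and their reverses have flux less than $\kappa$. By (a),
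\begin{equation}\label{volume}
\lambda(S\widetilde K)=2vh'N+o(1).
\end{equation}

\subsection{The block $K'$}
Apply Proposition \ref{switch} to $\widetilde K$ and these lists. We obtain $L$ and $E$.

If $L$ is disconnected, add bands to the surrounding open surface and join the components of $L$ by arcs outside $L$ which contain no geodesic segment. The union of $L$ and these arcs contains no geodesic ray. Let $K'$ be a connected compact surface with smooth boundary, lying between the $w'$-neighborhood and the $2w'$-neighborhood of this union. For small $w'$ it is a block.

Now add to $\rho$ a smooth function with values in $[0,R/w']$, equal to $R/w'$ within distance $w'$ of $E$ and to zero beyond distance $2w'$. This does not change $\rho$ on $\widetilde K$. For small $w'$ the $2w'$-neighborhood of $E$ has area at most $5w'\len(E)$. So the added measure is at most $20\pi R\kappa=o(1)$, and by (\ref{volume})
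\begin{equation}\label{volume2}
\lambda(SK')=2vh'N+o(1).
\end{equation}
Moreover,
\begin{equation}\label{slow}
\text{every orbit segment from $\widetilde K$ to $E$ takes time at least $R$.}
\end{equation}
For the version with $\rho\equiv1$ we omit this modification. Property (\ref{slow}) will be used only for (3) and (4).

\subsection{The map $\sigma'$}
The regular chords of $L$ which meet $E$ have an end in $E$. Their flux is at most $4\len(E)<8\kappa$. By Proposition \ref{switch}(3), applied in both directions, a chord of $L$ which meets $\widetilde K$ but not $E$ runs through a whole list, possibly a reversed one. These chords therefore have total flux between $2vN-8\kappa$ and $2vN$.

For small $w'$, all of them except a set of flux $\kappa$ have the following further property. They extend to regular chords of $K'$ which make no second visit to $L$, avoid the $2w'$-neighborhood of $E$, and spend time less than $\zeta$ outside $L$. Let $\Gamma$ be the set of these extensions. It is invariant under $J$. Write $\Gamma=\Gamma_+\sqcup J\Gamma_+$ with $\Gamma_+=\bigsqcup_{j\geq0}\Gamma_j$, where $\Gamma_j$ follows the lists of type $j$ in the forward direction. By (a) the durations on $\Gamma$ lie in $[h',h'+1)$. Also
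\begin{equation}\label{good}
|\Gamma_j|\leq vn_j,\qquad h'\sum_{j\geq0}\bigl(vn_j-|\Gamma_j|\bigr)=o(1).
\end{equation}

Put $c'=|\Gamma|/\nu'(A')$. Choose an isomorphism of the nonatomic measure spaces $(A'_+,c'\nu')$ and $(\Gamma_+,|\cdot|)$ which, for each $j\geq1$, sends a subset $A_j^*\subset A_j$ into $\Gamma_j$, where
$$c'\nu'(A_j^*)=\min\bigl(c'\nu'(A_j),|\Gamma_j|\bigr).$$
Discard the null sets on which it is not a bijection. For $a\in A'_+$ and $0\leq t\leq h'$, let $\sigma'(T^ta)$ be the point at time $t$ on the chord assigned to $a$. Extend $\sigma'$ by $\sigma'J=J\sigma'$.

\subsection{Checking the conditions of Proposition \ref{induction}}

\subsubsection{The model and its constant}
By (\ref{count}) and (\ref{good}),
$$c-o(1)\leq c'\leq c(1+4\varepsilon)+o(1),$$
which gives (1). The first three conditions of Definition \ref{model} hold by construction. The image of $\sigma'$ has measure $h'|\Gamma|=2vh'N-o(1)$. By (\ref{volume2}) its complement in $SK'$ has measure $o(1)$, which we make less than $c'\varepsilon'^2$. So we have an $\varepsilon'$-model.

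\subsubsection{Closeness of $\sigma$ and $\sigma'$}
For $j\geq1$ we have $|\Gamma_j|\leq c\nu'(A_j)$, so $\nu'(A_j^*)\geq|\Gamma_j|/\max(c,c')$. By (\ref{count}) and (\ref{good}), the columns over the sets $A_j^*$ and their images under $J$ have total measure at least $1-5\varepsilon$.

Let $x=T^ta$, with $a\in A_j^*$ and $t_i\leq t\leq t_i+h$. Exclude the times within $o(1)$ of the ends of this interval, which costs measure $o(1)$. By (c) and Proposition \ref{switch}(3), the point $\sigma'(x)$ lies on a chord from the patch of $\gamma_i(a)$, at time $t-s_i(a)+o(1)$. By (\ref{pass}) it is $\delta$-close to $\sigma(x)$. The same holds at $Jx$. Since $\mu(Y)\geq1-\varepsilon-o(1)$, this proves (2).

\subsubsection{Escape time}
An orbit starting in $SK$ either meets $E$ before it leaves $L$, or runs to the end of a list. In the first case it stays in $SK'$ for time at least $R$, by (\ref{slow}). In the second case it stays for time at least $1$, by (b). Reversing velocities gives the same for negative times. This proves (3).

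\subsubsection{Control of every chord}
Let $T$ be ergodic, let $\varphi\in\F$, and let $\gamma$ be a chord of $L$ which meets $K$.

If $\gamma$ meets $E$, then $\tau(\gamma)\geq R$. By Proposition \ref{switch}(2) and (a) it spends time at most $h'+1=\varepsilon R$ in $K$. So $|\int_\gamma\varphi\,dt|\leq\varepsilon\tau(\gamma)$.

Otherwise $\gamma$ runs through a whole list, and $\tau(\gamma)\geq h'$. If the list or its reverse has type $0$, then $\gamma$ spends time at most $\varepsilon h'$ in $K$, and the same bound holds.

Suppose that the list has type $j\geq1$. Since the patches are small,
$$\int_\gamma\varphi\,dt=\sum_i\int_{\gamma_i(a_j)}\varphi\,dt+o(1)h' .$$
Each $\gamma_i(a_j)$ exceeds its column by time less than $1$, and $m_j\leq h'/h\leq\varepsilon h'$. The points of $X_0$ on the column of $a_j$ which do not appear in (\ref{pass}) occupy time at most $2h+6$. Therefore
$$\Bigl|\int_\gamma\varphi\,dt-\int_0^{h'}\varphi\circ\sigma(T^ta_j)\,dt\Bigr|\leq(\varepsilon+o(1))h' .$$
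By the choice of the tower, the second integral is within $\eta h'$ of $h'\int\varphi\circ\sigma\,d\mu$. Since $\int\varphi\,d\lambda=0$, Definition \ref{model} gives $|\int\varphi\circ\sigma\,d\mu|\leq\varepsilon^2$. Altogether $|\int_\gamma\varphi\,dt|\leq2\varepsilon\tau(\gamma)$. For the reverse of a list of type $j$, use the column of $JT^{h'}a_j$ instead. This proves (4) and completes the proof of Proposition \ref{induction}. \qed

\section{Open problems}

Our construction adds handles at every step. It also leaves long free sides of lunes close to the previous block, and this is why we do not obtain complete metrics. Closing these sides would create trapped geodesics, and one would have to show that they have measure zero.

\begin{prob}
Is every aperiodic reversible flow isomorphic to the geodesic flow of a complete Riemannian manifold of finite volume?
\end{prob}

\begin{prob}
Does Theorem \ref{main} have an analogue for $\ddot q=-\operatorname{grad}V(q)$ in Euclidean space $\RR^n$, with $V$ smooth everywhere?
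\end{prob}

\end{document}
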